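\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{lem*}{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
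\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cross}{\mathrm{cross}}
\newcommand{\dw}{\dot{w}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{From root filtrations to transverse slices in reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2021, Malten unified the slices of Steinberg, Sevostyanov and He-Lusztig. From a single condition on roots he deduced that they are cross sections for a unipotent group and that they are transverse to conjugacy classes, and he decided when they inherit the Semenov-Tian-Shansky bracket. Nie-Tan-Yu later obtained the first two properties much more quickly, for those Weyl group elements whose powers happen to filter the unipotent group by subgroups.

In this paper we observe that, by the Jacobi identity, Malten's condition always yields a filtration by subgroups. This leads to a short proof of all three parts of his theorem over a base scheme. The cross section becomes the fixed point of a contraction, transversality follows by going up the filtration and down again, and Poisson reduction comes down to one computation with conormal vectors. For the last two parts we obtain exact criteria, which also correct the original statements in some degenerate cases.
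\end{abstract}

\tableofcontents

\section{Introduction}

The companion matrices form an affine space meeting each regular conjugacy class of $\mathrm{SL}_n$ once, and in 1965 Steinberg found an analogue $\dw N_w$ for other semisimple groups by taking for $w$ a Coxeter element of minimal length. He also stated that this space is a cross section for the conjugation action of the maximal unipotent subgroup $N_+$ on $N_+\dw N_+$ \cite[\S8.9]{St}. He and Lusztig proved this for all elliptic elements of minimal length, using the braid monoid \cite{HL}. Over $\mathbb{C}$, Sevostyanov constructed such slices for suitable elements of every conjugacy class of the Weyl group, proved their transversality and equipped them with Poisson brackets \cite{Se}. Malten's theorem \cite{Ma} contains both constructions, and Duan gave a related one in terms of good position braids \cite{Du}.

The shortest argument in this area that we know of is due to Nie, Tan and Yu \cite{NTY}, who work over an algebraically closed field with a notion of Ivanov and Nie \cite{IN}. They sort the positive roots by the number of applications of $w$ needed to make them negative. When this defines a filtration by subgroups (the \emph{quasi-convex} case) they prove the cross section property by tracking it, and when $w^{-1}$ is quasi-convex as well they deduce transversality. This covers only some of Malten's slices (see Example \ref{exa:A4}), and does not address Poisson structures. Our aim is to show that a different filtration is available for all of them, and to use it to shorten the remaining steps as well.

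\begin{notation}
Let $\tilde G$ be a split reductive group over a scheme, with maximal torus $T$, roots $\fR$, positive roots $\fR_+$ and root subgroups $N_\beta$. Let $G$ be a twisted group obtained by adjoining to $\tilde G$ automorphisms preserving $T$ and $\fR_+$. Fix an element $w$ of its Weyl group and a lift $\dw$, so that $\dw N_\beta\dw^{-1}=N_{w(\beta)}$. The set $\fR_w:=\{\beta\in\fR_+:w(\beta)\notin\fR_+\}$ has $\ell(w)$ elements, and $N_w$ denotes the product of its root subgroups. For sets of roots we put
\[
[\fA,\fB]:=\{\alpha+\beta:\alpha\in\fA,\ \beta\in\fB\}\cap\fR,
\]
and we call $\fA$ \emph{closed} if $[\fA,\fA]\subseteq\fA$.
\end{notation}

\begin{defn}[\cite{Ma}]
Two disjoint sets $\fN\subseteq\fR_+$ and $\fL\subseteq\fR$ form a \emph{crossing pair} if
\begin{enumerate}[(i)]
\item $\fR_w\subseteq\fN$ and $w(\fN\setminus\fR_w)\subseteq\fN$, and the $w$-orbit of each root of $\fN$ meets $\fR_w$,
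\item $w(\fL)=\fL=-\fL$, and
\item the sets $\fN$, $\fL$, $\fR_w\sqcup\fL$ and $\fN\sqcup\fL$ are closed.
\end{enumerate}
The pair is \emph{slicing} if $\fR_+\subseteq\fN\sqcup\fL$. For $\fA\subseteq\fR_+$ we set
\[
\cross_w(\fA):=\bigl\{w(\beta+\beta_1+\cdots+\beta_m):\beta\in\fA,\ m\geq0,\ \beta_i\in\fR_w\bigr\}\cap\fR_+,
\]
and write $\cross_w^k$ for the iterates of this operation.
\end{defn}

Malten asks for the sets in (iii) to be convex, which implies that they are closed. The combinatorial input to our proof is the following

\begin{lem*}
Let $(\fN,\fL)$ be a crossing pair. For every $k\geq0$, the set
\[
\fN_k:=\{\beta\in\fN:\cross_w^k(\beta)=\varnothing\}
\qquad\text{satisfies}\qquad
[\fN_k,\fN_k\sqcup\fL]\subseteq\fN_k.
\]
\end{lem*}

\begin{example}\label{exa:A4}
Take $w=s_2s_1s_4s_3s_2s_1$ in type $\mathsf{A}_4$, with the pair $(\fR_+,\varnothing)$. The roots $\alpha_2$, $\alpha_3+\alpha_4$ and $\alpha_2+\alpha_3+\alpha_4$ first become negative after one, two and three applications of $w$. The roots needing at most two steps therefore do not form a closed set, and $w$ is not quasi-convex \cite[\S1.1]{NTY}. Our filtration is $\fN_1=\fR_w$, $\fN_2=\fR_w\sqcup\{\alpha_3\}$, $\fN_3=\fR_+$.
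\end{example}

\begin{notation}
Given a crossing pair, let $N$ be the product of the root subgroups of $\fN$. Let $L$ be a reductive (so smooth, but possibly disconnected) closed subgroup generated by a subgroup of $T$ and the root subgroups of $\fL$. We abbreviate
\[
\Sigma:=\dw LN_w\qquad\text{and}\qquad X:=N\dw LN.
\]
Lie algebras are denoted by lower case Gothic letters, and $\ft':=\fl\cap\ft$. Following \cite{Ma} we let $w$ act on $\ft$ by the right adjoint action, and to avoid sign ambiguities we give this operator its own name, $\sigma(t):=\dw^{-1}t\dw$. We write $\ft^w$ and $\ft_w$ for the kernel and image of $1-\sigma$, and $\fz^w$ for the part of $\ft^w$ on which all roots vanish.

A factorisable $r$-matrix involves an invariant pairing on $\fg$, a Belavin-Drinfeld triple $\fT$ and a skew operator $r_0$ on $\ft$; see \S\ref{sec:poisson}, where we also recall what it means for a bracket to reduce. We write $\fT\subseteq\fL$ when the simple roots occurring in $\fT$ lie in $\fL$, and $\fc$ for the orthogonal complement of $\ft'$ in $\ft$.
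\end{notation}

We prove Malten's theorem in the following form:

\begin{thm*}
Let $(\fN,\fL)$ be a crossing pair such that
\begin{equation}\label{eq:crossing}
\cross_w^d(\fN)=\varnothing
\end{equation}
for some $d\geq0$, or equivalently for all $d>|\fN|-\ell(w)$.
\begin{enumerate}[\normalfont(i)]
\item The map $N\times\Sigma\to X$, $(n,g)\mapsto n^{-1}gn$, is an isomorphism.

\item Suppose that the pair is slicing. Then the map $G\times\Sigma\to G$, $(h,g)\mapsto h^{-1}gh$, is smooth if and only if $\ft=\ft'+\ft_w$. In particular, it is smooth when $T^w\subseteq L$ and $\ft=\ft^w\oplus\ft_w$.

\item Suppose that the pair is slicing and that $L\cap T\subseteq T^w$. Then the Semenov-Tian-Shansky bracket of a factorisable $r$-matrix with $\fT\subseteq\fL$ reduces to $\Sigma$ if and only if
\begin{equation}\label{eq:criterion}
\kappa(\fc)\subseteq\fz^w,\qquad\text{where}\qquad\kappa:=r_0(1-\sigma)-(1+\sigma).
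\end{equation}
The following conditions together are sufficient for this, and they are necessary when $\fz^w=0$:
\begin{enumerate}[\normalfont(a)]
\item $\fl\cap\ft=\ft^w$,
\item $r_0$ preserves $\ft^w$,
\item on the orthogonal complement of $\ft^w$, the Cayley transform $\frac{1+\sigma}{1-\sigma}$ is defined and equals $r_0$.
\end{enumerate}
\end{enumerate}
\end{thm*}

Part (iii) applies in particular to the pairs for which it is stated in \cite{Ma}, where $\fL$ consists of the roots fixed by $w$ and $\fN$ of the remaining positive roots.

The statement printed in \cite{Ma} omits the conditions $\ft=\ft^w\oplus\ft_w$ and $\fz^w=0$, and gives (a) as $L\cap T=T^w$. Both conditions hold for semisimple groups in characteristic zero, and the first holds whenever the order of $\sigma$ is invertible on the base. The proof in \cite{Ma} uses them tacitly, as it decomposes $\ft$ in this way and recovers elements of $\ft$ from their values on roots; it also establishes (a) only for Lie algebras. Without these three adjustments the statement is false, and the criteria above say exactly what happens instead:

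\begin{example}
Take $w=s_1$ in type $\mathsf{A}_1$, with the pair $(\fR_+,\varnothing)$.
\begin{enumerate}[(i)]
\item Let $G=\mathrm{GL}_2$ over a field of characteristic $2$, and let $L=T^w$ be the group of scalars $z$. The determinant is a smooth map on $G$, but its pullback $z^2\det\dw$ to $G\times\Sigma$ has zero differential. Hence $G\times\Sigma\to G$ is not smooth.
\item Over $\mathbb{C}$, let $L$ be trivial and $r_0=0$. Then (\ref{eq:criterion}) holds for both $\mathrm{SL}_2$ and $\mathrm{GL}_2$, so the bracket reduces. Yet $L\cap T\neq T^w$ for $\mathrm{SL}_2$, and even $\fl\cap\ft\neq\ft^w$ for $\mathrm{GL}_2$.
\end{enumerate}
\end{example}

\begin{rem}
In \cite{HL,Ma} the twist may also involve an automorphism of the base. The conjugation maps are then not morphisms over the base, so that (i) becomes a statement about points with values in the base, and transversality one about the additive tangent map at such points. Our proofs of these two properties use only groups of points and additive maps, and apply to that setting unchanged.
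\end{rem}

Apart from the existence of the Semenov-Tian-Shansky bracket, we rely only on standard facts about root systems and root subgroups, which are recalled where needed. No result of \cite{HL,Ma,NTY,Se} is used.

\section{Filtering roots}

The operation $\cross_w$ records only the first-order terms of the Chevalley commutator formula. In \cite[\S2.4]{Ma} the higher terms are tracked by a second operation, which is compared with the first through several lemmas on rearranging sums of roots. The main Lemma makes this unnecessary, because a closed set already contains all higher terms. It rests on two classical facts:

\begin{lem}\label{lem:roots}
\begin{enumerate}[\normalfont(i)]
\item If $\fA$ is closed and $\fR_w\subseteq\fA\subseteq\fR_+$, then $\cross_w(\fA)=w(\fA\setminus\fR_w)$.
\item If $\fA$, $\fB$, $\fC$ are sets of roots and $-\fC$ is disjoint from $\fA\cup\fB$, then
\[
[\fC,[\fA,\fB]]\subseteq[[\fC,\fA],\fB]\cup[\fA,[\fC,\fB]].
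\]
\end{enumerate}
\end{lem}

\begin{proof}
(i): When a root is a sum of positive roots, the summands can be ordered so that every partial sum is a root \cite[VI, \S1, Proposition 19]{Bo}. So every root of the form $\beta+\beta_1+\cdots+\beta_m$ with $\beta\in\fA$ and $\beta_i\in\fR_w$ lies in $\fA$.

(ii): Take root vectors in the complex semisimple Lie algebra with root system $\fR$; for $\alpha\neq-\beta$ we have $[e_\alpha,e_\beta]\neq0$ precisely when $\alpha+\beta$ is a root. If $[e_\gamma,[e_\alpha,e_\beta]]$ is nonzero, then by the Jacobi identity so is $[[e_\gamma,e_\alpha],e_\beta]$ or $[e_\alpha,[e_\gamma,e_\beta]]$.
\end{proof}

Now fix a crossing pair. If $\lambda$ and $\beta+\lambda$ lie in $\fL$ for some root $\beta$, then so does $\beta=(\beta+\lambda)-\lambda$. The closedness assumptions therefore sharpen to
\begin{equation}\label{eq:leaven}
[\fR_w,\fL]\subseteq\fR_w\qquad\text{and}\qquad[\fN,\fN\sqcup\fL]\subseteq\fN.
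\end{equation}
Part (i) of the previous lemma gives $\cross_w(\fN)\subseteq\fN$, so for $k\geq1$ we have
\begin{equation}\label{eq:recursion}
\fN_k=\{\beta\in\fN:\cross_w(\beta)\subseteq\fN_{k-1}\}.
\end{equation}
The set $\cross_w(\beta)$ is empty for $\beta\in\fR_w$ and contains $w(\beta)$ otherwise. Hence
\begin{equation}\label{eq:shift}
\varnothing=\fN_0\subseteq\fR_w=\fN_1\subseteq\fN_2\subseteq\cdots\qquad\text{and}\qquad w(\fN_k\setminus\fR_w)\subseteq\fN_{k-1}.
\end{equation}
By (\ref{eq:recursion}) this chain is constant as soon as two consecutive terms agree, and so it is constant for $k>|\fN|-\ell(w)$. Equation (\ref{eq:crossing}) says that $\fN_d=\fN$, so the two forms of the hypothesis of the main Theorem are equivalent.

We turn to the main Lemma:

\begin{proof}
We induct on $k$, the case $k=0$ being trivial. For $k\geq1$, consider the subsets $\fA\subseteq\fN$ satisfying
\begin{equation}\label{eq:two}
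[\fR_w,\fA]\subseteq\fA\qquad\text{and}\qquad w(\fA\setminus\fR_w)\subseteq\fN_{k-1}.
\end{equation}
One of them is $\fN_k$, by (\ref{eq:shift}) and because $\cross_w(\beta+\gamma)\subseteq\cross_w(\beta)$ for $\gamma\in\fR_w$. Both conditions are preserved by unions, so there is a largest such subset $\fA$. Put $\fB:=\fA\sqcup\fL$. By (\ref{eq:leaven}) and $\fR_w\subseteq\fA$, we have $[\fR_w,\fB]\subseteq\fA$ and $[\fA,\fB]\subseteq\fN$.

We claim that $[\fA,\fB]$ also satisfies (\ref{eq:two}). The first condition follows from Lemma \ref{lem:roots}(ii) with $\fC=\fR_w$. For the second, let $\alpha\in\fA$ and $\beta\in\fB$ sum to a root outside $\fR_w$. If $\alpha$ or $\beta$ lies in $\fR_w$, then $\alpha+\beta$ lies in $\fA$ and there is nothing to prove. Otherwise, the induction hypothesis gives
\[
w(\alpha+\beta)\in[\fN_{k-1},\fN_{k-1}\sqcup\fL]\subseteq\fN_{k-1}.
\]

Maximality now yields $[\fA,\fB]\subseteq\fA$. In particular $\fA$ is closed, so $\cross_w(\fA)\subseteq\fN_{k-1}$ by Lemma \ref{lem:roots}(i), and then $\fA=\fN_k$ by (\ref{eq:recursion}).
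\end{proof}

\begin{rem}
For a quasi-convex element, the positive roots turning negative within $k$ steps form a closed set, and Lemma \ref{lem:roots}(i) shows that $\cross_w$ maps each of these sets into the previous one. So their union satisfies (\ref{eq:crossing}), and the elements of \cite{NTY} are among those covered by the main Theorem.
\end{rem}

\section{Fixed points and transversality}

This section contains the proofs of parts (i) and (ii) of the main Theorem. From now on we fix $d\geq1$ with $\fN_d=\fN$. We pass from roots to groups by means of the following standard structure theory:

\begin{thm}[{\cite[Expos\'e XXII, \S\S5.4--5.6, 5.11]{SGA}}]\label{thm:sga}
\begin{enumerate}[\normalfont(i)]
\item For a closed set $\fA$ contained in a system of positive roots, multiplication in any order identifies the scheme $\prod_{\beta\in\fA}N_\beta$ with a closed subgroup $N_\fA$.
\item For any closed set $\fB$, the torus and the root subgroups of $\fB$ generate a smooth subgroup $G_\fB$ with Lie algebra $\ft\oplus\bigoplus_{\beta\in\fB}\fg_\beta$. It is the semidirect product of the reductive group $G_{\fB\cap-\fB}$ and the normal subgroup $N_{\fB\setminus-\fB}$.
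\end{enumerate}
\end{thm}

By the main Lemma this applies to $\fN_k$ and $\fN_k\sqcup\fL$. Writing $N_k:=N_{\fN_k}$, we obtain a chain of subgroups
\[
1=N_0\subseteq N_w=N_1\subseteq\cdots\subseteq N_d=N,
\]
each of which is normalised by $M:=G_\fL$ and hence by $L$.

\subsection{Contracting root subgroups}

He-Lusztig and Malten construct an inverse to the conjugation map from an orbit space of $d$-tuples, whilst Nie-Tan-Yu build a section in stages and then check injectivity. We obtain existence and uniqueness together, from a map whose $d$-th iterate is constant. The resulting formula for the inverse agrees with that of \cite[\S3.1]{Ma}, which goes back to \cite{HL}. Throughout, we work with points valued in an arbitrary scheme over the base.

\begin{lem}\label{lem:contract}
For $k\geq1$ we have
\begin{equation}\label{eq:contract}
\Sigma N_k\subseteq N_{k-1}\Sigma.
\end{equation}
Moreover, multiplication is an isomorphism $N\times\Sigma\to X$.
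\end{lem}

\begin{proof}
Order the factors of $N_k$ so that those of $\fR_w$ come last. Then (\ref{eq:shift}) gives $\dw N_k\subseteq N_{k-1}\dw N_w$, whence
\[
\Sigma N_k=\dw LN_k=\dw N_kL\subseteq N_{k-1}\dw N_wL=N_{k-1}\Sigma.
\]
The case $k=d$ shows that $X=N\Sigma N=N\Sigma$.

For injectivity it suffices that the group scheme $N\cap\dw MN_w\dw^{-1}$ is trivial. As $\fN$ is disjoint from $\fL\sqcup w(\fR_w)$, its geometric fibres have zero Lie algebra and are finite \'etale. They are normalised by the connected group $T$, hence centralised by it, so they lie in $N\cap T=1$. A group scheme of finite type with trivial fibres is trivial.
\end{proof}

Part (i) of the main Theorem follows:

\begin{proof}
Fix $g\in X$. By the previous lemma there is a unique map $F_g:N\to N$ such that
\[
gn\in F_g(n)\Sigma\qquad\text{for all }n\in N.
\]
Thus $n^{-1}gn$ lies in $\Sigma$ if and only if $n$ is a fixed point of $F_g$. From (\ref{eq:contract}) we get $gnN_k\subseteq F_g(n)N_{k-1}\Sigma$, which means that
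\[
F_g(nN_k)\subseteq F_g(n)N_{k-1}.
\]
Since $N_d=N$ and $N_0=1$, the iterate $F_g^d$ is constant. Its value $n_g$ is then the unique fixed point of $F_g$, so $(n_g^{-1},n_g^{-1}gn_g)$ is the unique preimage of $g$. The conjugation map is therefore bijective on points valued in any scheme, and hence an isomorphism.
\end{proof}

\subsection{Sweeping out the tangent space}

In \cite{Ma} and \cite{NTY}, the negative root spaces are reached by proving a second cross section theorem for $w^{-1}$ and transporting it along a Chevalley involution. We will instead run through the filtration for $w$ in reverse.

\begin{notation}
For the rest of the paper the pair is slicing, so that $\fR=\fN\sqcup\fL\sqcup-\fN$, and we put $\fp:=\ft+\fl+\fn$. The remaining claims are local on the base, which we take to be affine. The adjoint action and translations of tangent vectors are written as products.
\end{notation}

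For a suitable parametrisation $p_\beta$ of $N_\beta$ and $t\in\ft$, we have
\begin{equation}\label{eq:ad}
p_\beta(a)^{-1}\,t\,p_\beta(a)=t+a\beta(t)e_\beta.
\end{equation}
In particular $LN$ acts trivially on $\fp/(\fl\oplus\fn)$.

\begin{lem}\label{lem:dual}
The submodules $\fp_k:=\ft\oplus\bigoplus_{\beta\in\fR\setminus-\fN_k}\fg_\beta$ decrease from $\fp_0=\fg$ to $\fp_d=\fp$, and for $k\geq1$ they are stable under $LN_w$.
\end{lem}

\begin{proof}
Only stability under $N_\gamma$ for $\gamma\in\fR_w\sqcup\fL$ requires proof. This group maps a weight space $\fg_\beta$ into $\sum_{i\geq0}\fg_{\beta+i\gamma}$, where $\fg_0=\ft$. Suppose that $\beta+i\gamma=-\alpha$ with $\alpha\in\fN_k$. As $\alpha\neq-\gamma$, the weight $-\beta=\alpha+i\gamma$ is nonzero. Root strings are unbroken, so the main Lemma shows that $-\beta\in\fN_k$.
\end{proof}

We come to part (ii):

\begin{proof}
Source and target are smooth, so by equivariance the map is smooth if and only if its differential is surjective at each point $(1,g)$. Write $g=\dw q$ with $q\in LN_w$. In the left trivialisation, the image of this differential is
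\[
I:=\{x-g^{-1}xg:x\in\fg\}+\fl+\fn_w.
\]
For $g=\dw$ the projection of $I$ to $\ft$ is $\ft'+\ft_w$, so the condition $\ft=\ft'+\ft_w$ is necessary.

Now assume this condition. Since $x\equiv g^{-1}xg$ modulo $I$ for every $x\in\fg$, we have $g^{-1}Ig=I$. For $k\geq1$, equation (\ref{eq:shift}) gives $\fn_k\subseteq\fn_w+\dw^{-1}\fn_{k-1}\dw$. Conjugating by $q$, which normalises $N_k$ and $N_w$, we find
\[
\fn_k\subseteq\fn_w+g^{-1}\fn_{k-1}g.
\]
Increasing induction on $k$ yields $\fn\subseteq I$. Next, for $t\in\ft$ we have $t-g^{-1}tg\in(1-\sigma)(t)+\fl+\fn$. Hence $\ft_w\subseteq I$, and therefore $\fp_d=\fp\subseteq I$.

Finally, the roots missing from $\dw\fp_k\dw^{-1}$ are those of $-w(\fN_k)$, which by (\ref{eq:shift}) are positive or lie in $-\fN_{k-1}$. Together with the previous lemma this shows that
\[
\fp_{k-1}\subseteq\fp+\dw\fp_k\dw^{-1}=\fp+g\fp_kg^{-1}.
\]
Decreasing induction on $k$ yields $\fg=\fp_0\subseteq I$.
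\end{proof}

\section{Reducing Poisson brackets}\label{sec:poisson}

Sevostyanov \cite{Se} and Malten \cite[\S4]{Ma} use the reduction scheme of Marsden and Ratiu \cite{MR}. In \cite{Ma} this involves showing, through the dual Lie bialgebra, that $N$ is a coisotropic subgroup, and then testing whether the Hamiltonian vector fields of invariant functions are tangent to $X$. We compute the Hamiltonian vector fields of functions vanishing on $X$ instead, and need no theory of Poisson-Lie groups. Characteristic distributions of this kind are also used by B\u{a}libanu, for the standard $r$-matrix over $\mathbb{C}$ and a different notion of reduction \cite{Ba}.

As in \cite[\S4.2]{Ma}, factorisability presupposes that $2$ is invertible and that $\fg$ carries a perfect symmetric $G$-invariant pairing $(\cdot,\cdot)$. We view $a\otimes b$ as the operator $u\mapsto(a,u)b$ and normalise $(e_\beta,e_{-\beta})=1$. The $r$-matrices in question are the skew solutions of the modified classical Yang-Baxter equation in Belavin-Drinfeld form \cite{BD},
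\[
r=r_0+\sum_{\beta\in\fR_+}(e_{-\beta}\otimes e_\beta-e_\beta\otimes e_{-\beta})+r_\fT,
\]
where $r_0\in\ft\wedge\ft$ and $r_\fT$ involves only root vectors for roots spanned by the simple roots in $\fT$. When $\fT\subseteq\fL$, it follows that
\begin{equation}\label{eq:r}
r|_\ft=r_0\qquad\text{and}\qquad r|_\fn=\mathrm{id}.
\end{equation}
This is all that we will use of the formula for $r$.

\begin{notation}
Given a local function $f$ on $G$ and a point $g$, define $x,y,z\in\fg$ by
\[
(x,u)=\dd f(gu),\qquad(y,u)=\dd f(ug),\qquad z=y-x.
\]
This identifies covectors at $g$ with pairs $(x,y)$ such that $yg=gx$. For a second function $f'$ we write $x',y',z'$.
\end{notation}

The Semenov-Tian-Shansky bracket \cite{STS} is the Poisson bracket with Hamiltonian vector fields
\[
\mathrm{Ham}_f(g)=\tfrac12(rz+z)\,g-\tfrac12\,g\,(rz-z).
\]
Subtracting $yg-gx=0$ turns this into $vg-gv$, where $2v=rz-x-y$. Evaluating $\dd f'$ on it gives
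\begin{equation}\label{eq:bracket}
2\{f,f'\}(g)=(rz,z')-(x+y,z').
\end{equation}
This is the familiar splitting into an $r$-matrix term and a conjugation invariant quasi-Poisson bracket \cite{AKM}.

\begin{defn}
We call a local function on $G$ \emph{admissible} if its restriction to $X$ is invariant under conjugation by $N$. The bracket \emph{reduces} to $\Sigma$ if the admissible functions form a sheaf of Poisson subalgebras along $X$, in which the functions vanishing on $X$ form a Poisson ideal. By part (i) of the main Theorem, the quotient is then a Poisson structure on $\Sigma\simeq X/N$.
\end{defn}

\subsection{Conormal vectors}

The pairing matches $\fg_\beta$ with $\fg_{-\beta}$, so we have $\fn^\perp=\fp$ and $(\fl\oplus\fn)^\perp=\fc\oplus\fn$. In particular, for an admissible function the element $z$ lies in $\fp$ at every point of $X$.

Since $w^{-1}(\fN)=-\fR_w\sqcup(\fN\setminus\fR_w)$, we have $X=\dw N_{-\fR_w}LN$. This is a smooth closed subscheme of the translated big cell $\dw N_{-\fN}MN$, which is an affine open subscheme of $G$. So functions on $X$ extend to this cell, and the differentials of the functions vanishing on $X$ span the conormal bundle.

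From now on we assume that $L\cap T\subseteq T^w$. Then $\ft'\subseteq\ft^w$, so $\fc$ contains $\ft_w$ and is stable under $\sigma^{\pm1}$.

\begin{lem}\label{lem:conormal}
If $(x,y)$ is conormal to $X$ at $g$, then there is an element $t\in\fc$ with
\[
y\in t+\fn\qquad\text{and}\qquad x\in\sigma(t)+\fn.
\]
At each point $g$ of $X$, every $t\in\fc$ arises in this way.
\end{lem}

\begin{proof}
The tangent space is $\fn g+g(\fl\oplus\fn)$, so $(x,y)$ is conormal if and only if $y\in\fp$ and $x\in\fc\oplus\fn$.

First let $g=\dw$, and write $x=\sigma(t)+u$ with $t\in\fc$ and $u\in\fn$. Then $y-t=\dw u\dw^{-1}$ lies in $\fp\cap\dw\fn\dw^{-1}$, which is contained in $\fn$ because $w(\fN)$ is disjoint from $\fL$. Taking $u=0$ realises any given $t$.

For $g=n\dw q$ with $n\in N$ and $q\in LN$, translation sends the conormal vectors $(x,y)$ at $\dw$ bijectively to the conormal vectors $(q^{-1}xq,nyn^{-1})$ at $g$. This changes neither $x$ nor $y$ modulo $\fn$, as $LN$ acts trivially on $(\fc\oplus\fn)/\fn$, the dual of $\fp/(\fl\oplus\fn)$.
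\end{proof}

\begin{prop}\label{prop:formulas}
Let $f$ and $f'$ be admissible, and let $g\in X$.
\begin{enumerate}[\normalfont(i)]
\item If $f$ vanishes on $X$ and $t\in\fc$ corresponds to its differential at $g$, then
\[
2\{f,f'\}(g)=\dd f'\bigl(\kappa(t)g-g\kappa(t)\bigr).
\]
\item For $n\in N$ put $f^n(h):=f(nhn^{-1})$. Then $\{f,f'\}(ngn^{-1})=\{f^n,f'^n\}(g)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i): The previous lemma and (\ref{eq:r}) give $rz-x-y\in\kappa(t)+\fn$. As $z'$ is orthogonal to $\fn$, equation (\ref{eq:bracket}) becomes $2\{f,f'\}(g)=(\kappa(t),z')$.

(ii): The elements $x,y,z$ for $f^n$ at $g$ are obtained from those for $f$ at $ngn^{-1}$ by applying $u\mapsto n^{-1}un$, and likewise for $f'$. This preserves the second term of (\ref{eq:bracket}). It changes $z,z'\in\fp$ by elements of $\fn$, so it preserves the first term too, since $(r\fn,\fp)=0=(r\fp,\fn)$ by (\ref{eq:r}) and skew-symmetry.
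\end{proof}

\subsection{From conormal vectors to the Cayley transform}

It remains to prove part (iii):

\begin{proof}
Suppose that (\ref{eq:criterion}) holds. Elements of $\fz^w$ commute with every point of $X$ by (\ref{eq:ad}), so Proposition \ref{prop:formulas}(i) shows that $\{f,f'\}$ vanishes on $X$ whenever $f$ does and $f'$ is admissible. For admissible $f$ and $f'$, the restriction of $\{f,f'\}$ to $X$ therefore depends only on their restrictions to $X$, and this remains true after any base change. Since $f^n$ and $f'^n$ agree with $f$ and $f'$ on $X$, Proposition \ref{prop:formulas}(ii) now shows that $\{f,f'\}$ is admissible. So the bracket reduces.

Conversely, suppose that the bracket reduces, and let $v\in\kappa(\fc)$ and $g\in\Sigma$. By Lemma \ref{lem:conormal} and Proposition \ref{prop:formulas}(i), the vector $vg-gv$ is killed by the differential of every admissible function. This vector is tangent to the larger slice $\dw MN_w$, which is stable under conjugation by $T$. Part (i) of the main Theorem, with $M$ in place of $L$, shows that every function on that slice extends to an $N$-invariant function on $N\dw MN$, and hence to an admissible function. It follows that $vg=gv$.

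Taking $g=\dw$ gives $v\in\ft^w$. Taking $g=\dw p_\beta(1)$ then gives $\beta(v)=0$ for all $\beta\in\fR_w\sqcup\fL$, by (\ref{eq:ad}). As the $w$-orbit of each root of $\fN$ meets $\fR_w$, all roots vanish on $v$. This proves (\ref{eq:criterion}).

Conditions (a) and (c) say that $\fc$ is the orthogonal complement of $\ft^w$ and that $\kappa$ vanishes there, so they imply (\ref{eq:criterion}). Finally, suppose that $\fz^w=0$ and that (\ref{eq:criterion}) holds. Then $\kappa(\fc)=0$, which can be rewritten as
\[
(r_0+1)(1-\sigma)=2\qquad\text{on }\fc.
\]
Hence the endomorphism $1-\sigma$ of the direct summand $\fc$ of $\ft$ is injective on every fibre, and so it is invertible. Thus $\fc=\ft_w$, and taking orthogonal complements yields (a). The equation $\kappa(\fc)=0$ is now (c). In particular $r_0$ preserves $\fc$, so by skew-symmetry it preserves $\ft^w$, which is (b).
\end{proof}

\end{document}
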